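\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\pl}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\sa}{\sigma}
\newcommand{\oa}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\br}{\bar\rho}
\newcommand{\bh}{\bar h}
\newcommand{\les}{\lesssim}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\fE}{\mathfrak E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Stability of gaseous stars with damping]{Nonlinear Asymptotic Stability of Gaseous Stars for the Euler--Poisson Equations with Damping and Physical Vacuum without Symmetry}
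\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{MSC}: 35Q35, 35R35, 76N10, 85A30}

\begin{abstract}
For the three-dimensional Euler--Poisson equations with frictional damping and a physical vacuum boundary, we prove that a steady star which is linearly stable under radial perturbations is nonlinearly asymptotically stable. The perturbations need not be symmetric or irrotational, and the friction coefficient may be any positive number. The solutions are global and classical. Their velocity decays exponentially, and their density and vacuum boundary converge exponentially to those of an explicit translate of the star. The result covers the Lane--Emden stars with $4/3<\gamma<5/2$ and all white dwarfs. We first prove the decay of the time derivatives of the flow map and then recover the flow map by integration. The weighted estimates tolerate the limited smoothness of the star at its surface, and they also yield the existence of the solution.
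\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns a self-gravitating gas which is subject to friction and surrounded by vacuum. Its density $\rho$, its velocity $u$ and the region $\Omega(t)=\{\rho>0\}\subset\R^3$ solve
\begin{subequations}\label{EP}
\begin{align}
&\pl_t\rho+\dv(\rho u)=0&&\text{in }\Omega(t),\\
&\rho(\pl_tu+u\cdot\na u)+\na p(\rho)=-\rho\na\Phi-\ka\rho u&&\text{in }\Omega(t),\\
&\Phi=-\Gamma*\rho,\qquad \Gamma(x)=(4\pi|x|)^{-1}&&\text{in }\R^3,\\
&\rho=0,\qquad \mathcal V=u\cdot n&&\text{on }\pl\Omega(t),\\
&(\rho,u)=(\rho_0,u_0)&&\text{at }t=0.
\end{align}
\end{subequations}
Here $n$ is the outer normal, $\mathcal V$ is the normal speed of the boundary, and $\ka>0$ is the friction coefficient. With $\ka=0$ this is the classical model of a star \cite{Ch}. With $\ka>0$ it describes self-attracting matter in a resisting medium, and is an inertial form of the Keller--Segel system \cite{ChS}. We assume that
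\begin{equation}\label{P}
p(\rho)=\rho^\gamma f(\rho^{\gamma-1}),\quad 1<\gamma<\tfrac52,\quad 0<f\in C^\infty([0,\infty)),\qquad \rho p'(\rho)\ge p(\rho).
\end{equation}
Examples are the polytropes $p=\rho^\gamma$ and the white dwarf law $p=\int_0^{\rho^{1/3}}s^4(1+s^2)^{-1/2}ds$, for which $\gamma=5/3$. The boundary is a \emph{physical vacuum} boundary if
\begin{equation}\label{PV}
-\infty<\na_n\,p'(\rho)<0\quad\text{on }\pl\Omega(t).
\end{equation}

Let $h(\rho)=\int_0^\rho p'(s)s^{-1}ds$ be the enthalpy. A \emph{steady star} is a radial solution $(\br,0)$ of \eqref{EP} supported in a ball. Rescaling space multiplies $p$ by a constant, so we take this ball to be the unit ball $B$. Then $\bh=h(\br)$ satisfies
\begin{equation}\label{LE}
\Delta\bh+\br=0\ \text{ in }B,\qquad \bh=0\ \text{ on }\pl B.
\end{equation}
In particular $\bh'(r)<0$ for $0<r\le1$, and \eqref{PV} holds. The second variation of the energy at the star is
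\[
Q(\zeta)=\int h'(\br)\zeta^2-\int\zeta\,\Gamma*\zeta,\qquad \zeta\in\mathcal H=L^2(B,h'(\br)dy).
\]
The star is \emph{radially linearly stable} if
\begin{equation}\label{S}
Q(\zeta)>0\quad\text{for all radial }\zeta\in\mathcal H\setminus\{0\}\text{ with }\textstyle\int\zeta=0 .
\end{equation}
This holds for polytropes with $\gamma>4/3$ and for white dwarfs. For a large class of pressure laws, Lin and Zeng \cite{LZ} showed that radial stability changes only at the extrema of the mass along the family of stars. Our aim is to prove that \eqref{S} implies global existence and exponential convergence for all small smooth perturbations of the same mass.

Local solutions with a physical vacuum were constructed for the Euler equations in \cite{CS,JM,IT}, and for the Euler--Poisson equations in \cite{GL}. For steady stars without friction, nonlinear stability is known in an energy distance \cite{Rein,LWZ}. These results are conditional on existence, or concern radial weak solutions, and they do not follow the free boundary. Nonlinear instability is studied in \cite{Jang,LW}. Global classical solutions near a steady star are known for the viscous problem in spherical symmetry \cite{LXZ,LuWZ}; see \cite{CDWZ} for Riesz interactions. For the inviscid Euler--Poisson equations, the global classical solutions with a physical vacuum that we know of are close to expanding flows \cite{HJ1,HJ2,HJL}.

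For the damped Euler equations without gravity, Liu \cite{Liu} raised the question of convergence to the expanding Barenblatt solutions. It was answered in one dimension in \cite{LuZ} and in several dimensions in \cite{Z25}. The work closest to ours is that of H.~Zeng \cite{Z21}, on a damped gas layer above a flat bottom in a constant external gravitational field. She obtained global solutions near the state of rest. In two and three dimensions she showed that the velocity decays and that the density and the boundary remain close to equilibrium. We know of no earlier result on global classical solutions of \eqref{EP} near a steady star without symmetry.

We take our main idea from \cite{Z21}. Around a background which does not expand, the displacement of the particles need not decay, but its time derivatives do. One should therefore estimate the equation differentiated in time first, and bound the displacement afterwards. For a star there are three further difficulties.

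First, self-gravity is nonlocal and destabilizing, so the basic energy is not evidently positive. We insert the known evolution of the vorticity into the differentiated equation. This gives a reduced system whose energy is coercive modulo translations precisely under \eqref{S}. We solve the reduced system, and then show that its solution satisfies the original equation.

Second, when $\al=1/(\gamma-1)$ is not an integer, $\bh$ contains a term of size $(1-r)^{\al+2}$. The number $N$ of derivatives is then restricted from both sides: the nonlinear estimates need $N>\al+4$, and the regularity of the star allows $N<3\al+3$. This is the only reason for the bound $\gamma<5/2$. We also construct the solution directly, since local theories for smooth enthalpies do not apply.

Third, the derivatives do not commute with the background operator, and the commutators are not small. They turn out to be either of lower order or triangular, in the sense that they replace a Cartesian derivative by a rotation. For non-polytropic laws this uses a null structure. Finally, a rigidity lemma identifies the limit.

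Several other tools come from earlier work. Raising the weight with each derivative is due to Jang and Masmoudi \cite{JM}. Estimating the gravitational field by rotations, divergence and curl follows \cite{HJ2,HJL}. A degenerate artificial viscosity was used in \cite{CS}. The positivity of the nonradial modes is the Antonov--Lebovitz theorem; see \cite{LZ,JMa}. Solving a reduced system and propagating a constraint is a familiar device in general relativity. Our proof needs $\ka>0$, and says nothing about the undamped problem.

\medskip
\noindent{\bf Notation.} Constants depend only on $p$, $\br$ and $\ka$, unless a subscript shows a further dependence. We write $a\les b$ for $a\le Cb$, and $a\sim b$ for $a\les b\les a$. Integrals are over $B$ unless stated otherwise, $r=|y|$, and repeated tensor indices are summed.

\section{The motions near a steady star}

We label the particles by $y\in B$. Let $x(t,y)=y+\oa(t,y)$ be the flow map, and put
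\[
v=x_t,\qquad A=(\na x)^{-1},\qquad J=\det\na x,\qquad D_r=A^k_r\pl_k .
\]
We write $\dv_x$ and $\curl_x$ for the divergence and curl formed with $D$. The initial data are given by a map $x_0=y+\oa_0$ and a field $v_0$, through $\rho_0\circ x_0=\br/\det\na x_0$ and $u_0\circ x_0=v_0$. The density along the flow is then $\rho=\br/J$, and \eqref{EP} becomes
\begin{equation}\label{Lag}
x_{tt}+\ka x_t+\cF[x]=0,\qquad (x,x_t)|_{t=0}=(x_0,v_0),
\end{equation}
where
\begin{gather*}
\cF[x]_r=\br^{-1}\pl_k\big(p(\rho)JA^k_r\big)+G[x]_r=D_r\big(h(\rho)+\Phi\circ x\big),\\
G[x](y)=\int \mathsf k\big(x(y)-x(y')\big)\br(y')\,dy',\qquad \mathsf k(\xi)=\frac{\xi}{4\pi|\xi|^3}.
\end{gather*}
We have $\cF[y]=0$ and $\int\br\,\cF[x]=0$. The derivative of $G$ at $x$ in the direction $v$ is denoted by $G'[x]v$.

\subsection{Notation and main results}

Let $\sa=1-|y|^2$, and let $\bp=y\times\na$ be the three rotation fields. For $\beta>0$, the space $H^k_\beta$ consists of the functions in $H^k_{\rm loc}(B)$ for which
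\[
\|f\|_{\beta,k}^2=\sum_{i+j\le k}\int\sa^{\beta+i}|\na^i\bp^jf|^2<\infty .
\]
We set
\[
\al=\frac1{\gamma-1},\qquad N=[\al]+5,\qquad X^k=H^k_\al,\qquad Y^k=H^k_{\al+1},\qquad
\|f\|_Z^2=\|f\|_{X^N}^2+\|\na f\|_{Y^N}^2 .
\]
Since $\al>2/3$,
\begin{equation}\label{N}
\al+4<N\le3\al+3,\quad\text{with equality only if }\al=1.
\end{equation}
By the Appendix, $X^{N+1}\subset Z\subset X^N\subset C^1(\bar B)$. Clearly $H^k(B)\subset X^k$. The size of the data is
\[
\ep=\|\oa_0\|_{X^{N+2}}+\|v_0\|_{X^{N+1}},
\]
and the final centre of mass will be $x_*=\int\br\,(x_0+\ka^{-1}v_0)\big/\int\br$.

\begin{thm}\label{T1}
Let $\ka>0$, and assume \eqref{P} and \eqref{S}. There are $\bar\ep,\delta,C>0$ such that, if $\ep\le\bar\ep$, problem \eqref{Lag} has a global classical solution with $\oa,v\in L^\infty(0,\infty;Z)$ and $v_t\in L^\infty(0,\infty;X^N)$. It is unique among solutions with this regularity. There is $\oa_\infty\in Z$ with $\|\oa_\infty\|_Z\le C\ep$ such that
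\begin{equation}\label{decay}
\|\oa(t)-\oa_\infty\|_Z+\|v(t)\|_Z+\|v_t(t)\|_{X^N}\le C\ep e^{-\delta t},\qquad t\ge0 .
\end{equation}
Moreover, $\psi=y+\oa_\infty-x_*$ is a $C^1$ diffeomorphism of $\bar B$ onto itself, and $\br(\psi)\det\na\psi=\br$.
\end{thm}

In the original variables this reads as follows.

\begin{thm}\label{T2}
Under the same assumptions, \eqref{EP} has a global classical solution which satisfies \eqref{PV} at all times, and
\begin{gather*}
\|u(t)\|_{C^1(\overline{\Omega(t)})}+\big\|h(\rho(t))-\bh(\cdot-x_*)\big\|_{L^\infty(\R^3)}\le C\ep e^{-\delta t},\\
|\rho(t,x(t,y))-\br(\psi(y))|\le C\ep e^{-\delta t}\br(y).
\end{gather*}
The boundary $\pl\Omega(t)$ is the image of the sphere $x_*+\pl B$ under a map within $C\ep e^{-\delta t}$ of the identity in $C^1$.
\end{thm}

The next statement shows when the hypothesis \eqref{S} holds, and that it is sharp except in the degenerate case.

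\begin{prop}\label{crit}
{\rm(a)} Condition \eqref{S} holds if $3\rho p''(\rho)>p'(\rho)$ for $0<\rho<\br(0)$. In particular, Theorems \ref{T1} and \ref{T2} apply to every Lane--Emden star with $4/3<\gamma<5/2$ and to every white dwarf.

{\rm(b)} If $Q(\zeta)<0$ for some radial $\zeta\in\mathcal H$ with $\int\zeta=0$, then the conclusion of Theorem \ref{T1} fails for some arbitrarily small data. This is the case for Lane--Emden stars with $\gamma<4/3$.
\end{prop}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}}

The centre of mass $c(t)$ of a solution satisfies $c''+\ka c'=0$, so it tends to $x_*$ at the rate $e^{-\ka t}$. Subtracting such a function from $x$ preserves the equation. We therefore assume from now on that
\begin{equation}\label{centre}
\int\br\,\oa_0=\int\br\,v_0=0,\qquad\text{so that }x_*=0 .
\end{equation}

We first derive the reduced system. Put
\[
w=p'(\br),\qquad \varrho_i=\br w^i\sim\sa^{\al+i},\qquad \la f,g\ra_i=\int\varrho_i\,f\cdot g,\qquad \|f\|_{(i)}^2=\la f,f\ra_i,
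\]
and $\|f\|_V^2=\|f\|_{(0)}^2+\|\na f\|_{(1)}^2$. The adjoint of $\na:L^2(\varrho_i)\to L^2(\varrho_{i+1})$ is
\begin{equation}\label{adj}
\na_i^*H=-\varrho_i^{-1}\pl_k(\varrho_{i+1}H^k)=-w\,\pl_kH^k-\pl_k\big(\bh+(i+1)w\big)H^k .
\end{equation}
Let $\chi=p'(\rho)/w$ and $q=p(\rho)/(\rho p'(\rho))$, and let $\bar q$ be the value of $q$ at $J=1$. Then
\begin{equation}\label{F}
\cF[x]=-\na_0^*(\chi qA-\bar qI)+G[x]-G[y].
\end{equation}
From $J_t=J\dv_xv$ and $\pl_tA^k_r=-A^k_sD_rv^s$ we obtain
\[
\pl_t\cF[x]=\na_0^*H+G'[x]v,\qquad H^k_r=\chi A^k_s\big(qD_rv^s+(1-q)\delta_{rs}\dv_xv\big).
\]

The vorticity is encoded by $\varpi_{kl}=\pl_kv\cdot\pl_lx-\pl_lv\cdot\pl_kx$, since $A^k_rA^l_s\varpi_{kl}=D_rv^s-D_sv^r$. The covector $\cF[x]\cdot\pl_kx$ is a gradient. Hence, for any motion $x$, the residual $R=v_t+\ka v+\cF[x]$ satisfies
\begin{equation}\label{vort}
(\pl_t+\ka)\varpi_{kl}=\pl_kR\cdot\pl_lx-\pl_lR\cdot\pl_kx .
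\end{equation}
For a solution, $\varpi=e^{-\ka t}\varpi^0$, where $\varpi^0$ is computed from $(x_0,v_0)$. This suggests the splitting
\begin{equation}\label{split}
H^k_r=(a\na v+S)^k_r+\chi A^k_s\,\mathcal C_{rs},
\end{equation}
in which
\begin{gather*}
(a\na v)^k_r=\chi A^k_s\big(D_sv^r+(q-1)(D_rv^s-\delta_{rs}\dv_xv)\big),\\
S^k_r=e^{-\ka t}\chi A^k_sA^l_rA^m_s\varpi^0_{lm},\qquad
\mathcal C_{rs}=A^k_rA^l_s(\varpi-e^{-\ka t}\varpi^0)_{kl}.
\end{gather*}
The linear map $a$ on matrices is symmetric. Let $\bar a$ be its value at $\oa=0$. On traceless symmetric matrices, antisymmetric matrices and multiples of $I$, the map $\bar a$ acts as $\bar q$, $2-\bar q$ and $3-2\bar q$ respectively. By \eqref{P} we have $c\le\bar q\le1$, so $\bar a$ is uniformly positive.

We drop $\mathcal C$, introduce $z=v_t+\ka v/2$, and add a viscosity $\nu\ge0$:
\begin{equation}\label{red}
\begin{gathered}
\oa_t=v,\qquad v_t+\tfrac\ka2v=z,\\
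z_t+\tfrac\ka2z+\nu\,\mathbb P\cL_\al z+\na_0^*(a\na v+S)+G'[x]v=\tfrac{\ka^2}4v,\\
(\oa,v,z)|_{t=0}=\big(\oa_0,\ v_0,\ -\tfrac\ka2v_0-\cF[x_0]\big).
\end{gathered}
\end{equation}
Here $\cL_\al$ is the operator \eqref{L} of the Appendix, and $\mathbb Pf=f-\int\br f/\int\br$. The higher-order norm is
\[
\cE(t)=\|z\|_{X^N}^2+\|v\|_Z^2 .
\]
It involves only time derivatives of the flow map. The following estimate is proved in Section \ref{apriori}.

\begin{prop}\label{AP}
There are $\eta,\nu_0,\delta,C>0$ with the following property. Let $0<\nu\le\nu_0$ and $\ep\le\eta$. Let a solution of \eqref{red} on $[0,T]$ satisfy $z\in L^2(0,T;X^{N+1})\cap H^1(0,T;X^{N-1})$ and
\begin{equation}\label{boot}
\|\oa(t)\|_Z^2+\cE(t)\le\eta^2,\qquad t\in[0,T].
\end{equation}
Then $\cE(t)\le C\ep^2e^{-2\delta t}$ and $\|\oa(t)\|_Z\le C\ep$ on $[0,T]$.
\end{prop}

\noindent{\em Proof of Theorem \ref{T1}.}

{\em Step 1: solution of the reduced system.} Fix $\nu\in(0,\nu_0]$. By Lemmas \ref{comm} and \ref{grav} below, as long as $\|\oa\|_Z\le\eta$ the equation for $z$ has the form
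\[
z_t+\nu\cL_\al z=g,\qquad \|g\|_{X^{N-1}}\les1+\|z\|_{X^N}+\|v\|_Z .
\]
Project this equation and $z(0)$ onto the polynomials of degree at most $n$, orthogonally in $L^2(\sa^\al)$. Recover $v$ and $\oa$ from $z$ by the first two equations of \eqref{red}. The projection commutes with $\cL_\al$. With $\Lambda_\al$ as in \eqref{equiv} and norms in $L^2(\sa^\al)$, we get
\[
\frac d{dt}\|\Lambda_\al^Nz\|^2+\nu\|\Lambda_\al^{N+1}z\|^2\le C_\nu\big(1+\|z\|_{X^N}^2+\|v\|_Z^2\big).
\]
Also $\|v(t)\|_Z\le\|v_0\|_Z+C\sqrt t\,\|z\|_{L^2(0,t;X^{N+1})}$. So the approximations are bounded, independently of $n$, on a time interval which depends only on $\nu$, on $\cE(0)$ and on $\eta-\|\oa_0\|_Z$. The Aubin--Lions lemma gives a local solution with the regularity required in Proposition \ref{AP}. It satisfies $z\in C_tX^N$ and $v,\oa\in C_tX^{N+1}$.

For small $\ep$, Proposition \ref{AP} strictly improves \eqref{boot}. The solution can therefore be continued for all time, with bounds independent of $\nu$. Moreover $z_t$ is uniformly bounded in $X^{N-2}$. As $\nu\to0$, a subsequence converges locally uniformly in time, in $X^{N-1}$ for $z$ and in $X^N\subset C^1(\bar B)$ for $v$ and $\oa$. The limit solves \eqref{red} with $\nu=0$ and obeys the same bounds. Integrating $v$ in time gives $\oa_\infty$ and \eqref{decay}.

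{\em Step 2: the original equation.} By \eqref{split} and \eqref{red} with $\nu=0$,
\[
R_t=\na_0^*\big(\chi A^k_s\,\mathcal C_{rs}\big),\qquad R|_{t=0}=0,\qquad\mathcal C|_{t=0}=0 .
\]
By \eqref{vort},
\[
\pl_t\mathcal C_{rs}=D_rR^s-D_sR^r+O(|\mathcal C|),
\]
because $\na v$ is bounded. By \eqref{F} and Lemmas \ref{comm} and \ref{grav}, $R$ is bounded in $X^{N-1}\subset V$. We may thus integrate by parts:
\[
\frac d{dt}\frac12\|R\|_{(0)}^2=\int\varrho_1\chi\,\mathcal C_{rs}D_sR^r .
\]
Since $\mathcal C$ is antisymmetric, we also have
\[
\frac d{dt}\frac14\int\varrho_1\chi|\mathcal C|^2=-\int\varrho_1\chi\,\mathcal C_{rs}D_sR^r+O\big(\|\mathcal C\|_{(1)}^2\big).
\]
The first terms on the right cancel, and Gronwall's inequality gives $R=0$. Thus $x$ solves \eqref{Lag}. It is a classical solution, since $x\in C_tC^2_{\rm loc}(B)$ and $x_{tt}\in C_tC(\bar B)$.

{\em Step 3: uniqueness.} Let $x^1$ be our solution and $x^2$ another one. It suffices to work on a short interval that starts at a time up to which they agree. There both maps are close to the identity in $C^1$. By \eqref{vort}, both solve the differential equations in \eqref{red} with $\nu=0$ and the same $\varpi^0$. The differences $\hat\oa$ and $\hat v$ satisfy
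\[
\hat v_{tt}+\ka\hat v_t+\na_0^*(a^1\na\hat v+F)=g,\qquad F=(a^1-a^2)\na v^2+S^1-S^2 .
\]
Since $\na v^j$ and $\na v^j_t$ are bounded, $|F|\les|\na\hat\oa|$ and $|F_t|\les|\na\hat\oa|+|\na\hat v|$. The difference $g$ of the gravitational terms satisfies $|g|\les\cJ(\hat v)+\cJ(\hat\oa)$, with $\cJ$ defined in \eqref{Jdef}. So $\|g\|_{(0)}\les\|\hat v\|_V+\|\hat\oa\|_V$ by \eqref{J1}. Test the equation with $\hat v_t$, and integrate $\la F,\na\hat v_t\ra_1$ by parts in time. For large $K$, the quantity
\[
\|\hat v_t\|_{(0)}^2+\la a^1\na\hat v+2F,\na\hat v\ra_1+\|\hat v\|_{(0)}^2+K\|\hat\oa\|_V^2
\]
is comparable to $\|\hat v_t\|_{(0)}^2+\|\hat v\|_V^2+\|\hat\oa\|_V^2$, and its derivative is bounded by a multiple of itself. Hence it vanishes.

{\em Step 4: the limit.} Letting $t\to\infty$ in \eqref{Lag} gives $\cF[y+\oa_\infty]=0$. By \eqref{centre}, $\int\br\,\oa_\infty=0$. Lemma \ref{rigid} below gives the assertions about $\psi$. \hfill$\Box$

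\medskip
\noindent{\em Proof of Theorem \ref{T2}.} The map $x(t,\cdot)$ is close to the identity in $C^1(\bar B)$, so it is a diffeomorphism onto its image. Set $\Omega(t)=x(t,B)$, $\rho\circ x=\br/J$ and $u\circ x=v$. The bounds for $u$, for $\pl\Omega(t)$ and for $\rho\circ x$ follow from \eqref{decay} and the identity $\br(\psi)=\br/\det\na\psi$.

Each of $h(\br/J)$ and $p'(\br/J)$ is $\bh$ times a smooth positive function of $(\bh,J)$; see Section \ref{prel}. By \eqref{sob}, $\sa^{1/2}\na J$ is bounded. So both functions are in $C^1(\bar B)$ and are comparable to $\sa$. This proves \eqref{PV}. It also shows that $h(\rho(t))$, extended by zero, is Lipschitz uniformly in $t$. Comparing its values at $x(t,y)$ and at $x_*+\psi(y)$ gives the bound in $L^\infty(\R^3)$. \hfill$\Box$

\subsection{A priori estimates}\label{apriori}

\subsubsection{Preliminaries}\label{prel}

By \eqref{P}, each of $h$ and $p'$ is $\rho^{\gamma-1}$ times a smooth positive function of $\rho^{\gamma-1}$, and $h$ is a smooth change of variable for $\rho^{\gamma-1}$. Hence $w/\bh$ and $\br/\bh^\al$ are smooth positive functions of $\bh$, while $\chi$ and $q$ are smooth functions of $(\bh,J)$. Put
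\[
s_l=1+\sa^{\al+1-l}\quad\text{if }\al\ne1,\qquad s_l=1\quad\text{if }\al=1 .
\]
The star is smooth in $B$, and $\bh\sim\sa$. Differentiating $\bh''+2\bh'/r=-\br$ repeatedly near $r=1$ gives, for every smooth $F$,
\begin{equation}\label{reg}
|\na^{l+1}F(\bh)|\les s_l,\qquad|\na^l\br|\les\sa^{\al-l}.
\end{equation}
If $\al=1$, this ordinary differential equation has smooth coefficients, and $\br\in C^\infty(\bar B)$. By \eqref{N}, it follows that $\bh\in Y^{N+1}$ and $\br\in Y^{N-1}$. Also $\varrho_i/\sa^{\al+i}$ is positive and Lipschitz on $\bar B$.

The singular factors $s_l$ are controlled by
\begin{equation}\label{help}
\|s_l\na^{i-l}\bp^jH\|_{(i)}\les\|H\|_{Y^{k-1}}\qquad(1\le l\le i,\ \ i+j\le k\le N).
\end{equation}
This is \eqref{hardy} with $e=\al+i$ and, if $\al\neq1$, with $e=3\al+2+i-2l$. Both exponents are at least $\al+2+i-2l$, which is the lower bound required there. The second one is at least $3\al+2-N>-1$.

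Let $\Theta$ denote the Lie derivatives of tensors along the three fields $\bp$. They differ from $\bp$ by constant matrices. They commute with $\na$, $\na_i^*$, $\cL_\beta$ and $\bar a$, because these operators are invariant under rotations. We write $\cD^{ij}=\na^i\Theta^j$. Replacing $\bp$ by $\Theta$ in our norms gives equivalent norms.

\begin{lem}\label{comm}
For $0\le k\le N$ and $i+j\le N$,
\begin{align}
\|\na_0^*H\|_{X^k}&\les\|H\|_{Y^{k+1}},\label{c1}\\
\|\cD^{ij}\na_0^*H-\na_i^*\cD^{ij}H\|_{(i)}&\les\|\cD^{i-1,j+1}H\|_{(i)}+\|H\|_{Y^{N-1}},\label{c2}\\
\big\|\na_i^*\big([\cD^{ij},\bar a]\na v\big)\big\|_{(i)}&\les\|v\|_{X^N}.\label{c3}
\end{align}
The left sides of \eqref{c2} and \eqref{c3} vanish when $i=0$.
\end{lem}

{\em Proof.} Apply $\cD^{ij}$, with $i+j\le k$, to \eqref{adj}. The result is bounded by
\[
\sa|\na^{i+1}\Theta^jH|+|\na^i\Theta^jH|+\sum_{1\le l\le i}s_l|\na^{i-l}\Theta^jH| .
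\]
So \eqref{c1} follows from \eqref{hardy} and \eqref{help}.

By \eqref{adj},
\[
\pl_l\na_m^*H-\na_{m+1}^*\pl_lH=\frac{w'}r(y_k\pl_l-y_l\pl_k)H^k-\pl_k\pl_l\big(\bh+(m+1)w\big)H^k .
\]
The derivative on the right is a rotation. We use this identity $i$ times, together with \eqref{reg}. The expression in \eqref{c2} is then bounded by
\[
|\cD^{i-1,j+1}H|+\sum_{1\le l\le i-1}s_l|\na^{i-1-l}\Theta^{j+1}H|+\sum_{1\le l\le i}s_l|\na^{i-l}\Theta^jH| .
\]
Both sums are covered by \eqref{help}.

For \eqref{c3}, write $\bar a\na v=\na v+(\bar q-1)\mathcal N(v)$, where $\mathcal N(v)^k_r=\pl_rv^k-\delta_{rk}\dv v$. The commutator is a sum of terms $\na^l\bar q\,\mathcal N(\na^{i-l}\Theta^jv)$ with $1\le l\le i$. Since $\pl_k\mathcal N^k_r=0$ identically, the derivative in $\na_i^*$ falls only on the coefficient. The result is bounded by $\sum_ls_l|\na^{i-l}\Theta^j\na v|$. Now use \eqref{help} and $\|\na v\|_{Y^{N-1}}\les\|v\|_{X^N}$. \hfill$\Box$

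\medskip
Put $b=a-\bar a$. Under \eqref{boot}, with $\eta$ small, Lemma \ref{prod} gives
\begin{equation}\label{coef}
\|b\|_{Y^N}+\|b_t\|_{Y^N}\les\eta,\qquad \|S\|_{Y^N}+\|S_t\|_{Y^N}\les\ep e^{-\ka t}.
\end{equation}
In particular $a$ is uniformly positive.

\subsubsection{Elliptic estimates for the gravitational field}

For functions $f_0,\dots,f_n$ on $B$, define
\begin{equation}\label{Jdef}
\cJ(f_0,\dots,f_n)(y)=\int\frac{\sa^\al(y')}{|y-y'|^2}\prod_{m=0}^n\frac{|f_m(y)-f_m(y')|}{|y-y'|}\,dy' .
\end{equation}

\begin{lem}\label{grav}
If $\sum_m1/p_m\le1/2$ and $0<\tau<1$, then
\begin{align}
\|\cJ(f_0,\dots,f_n)\|_{(0)}&\les\prod_m\|\na f_m\|_{L^{p_m}(\sa^{\al+1})},\label{J0}\\
\|\cJ(f)\|_{(0)}&\le\tau\|\na f\|_{(1)}+C_\tau\|f\|_{(0)}.\label{J1}
\end{align}
If $\|\oa\|_Z$ is sufficiently small, independently of $\tau$, then $\|G[x]\|_{X^N}\les1$ and
\begin{equation}\label{G}
\|G'[x]v\|_{X^N}\le\tau\|v\|_Z+C_\tau\|v\|_{X^N}.
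\end{equation}
\end{lem}

{\em Proof.} {\em Step 1.} Put $y'=y+\xi$. Let $\sa_-\le\sa_+$ be the two numbers $\sa(y)$ and $\sa(y')$. Since $\sa$ is concave, $\sa(y+t\xi)\ge\max\{\sa_-,\,t(1-t)\sa_+\}$ for $0<t<1$. Since $\al\ge1/2$ and $\sa\le1$,
\[
W:=\sa^{\al/2}(y)\sa^\al(y')\le\sa_-^{\al/2}\sa_+^{1/2}\le\big(t(1-t)\big)^{-1/2}\sa^{(\al+1)/2}(y+t\xi).
\]
Bound the $m$-th difference quotient by $\int_0^1|\na f_m(y+t_m\xi)|\,dt_m$. Use $W\le\prod_mW^{2/p_m}$, and apply the last inequality with $t=t_m$ to the $m$-th factor. Minkowski's inequality in $(\xi,t_0,\dots,t_n)$ and H\"older's inequality in $y$ then give \eqref{J0}, because $|\xi|^{-2}$ is integrable. The region $|\xi|<\tau$ contributes an extra factor $C\tau$. For a single function, the remaining region contributes at most $C_\tau\|f\|_{(0)}$. This gives \eqref{J1}.

{\em Step 2.} By density we may assume that $\oa$ and $v$ are polynomials. In the definition of $G$ we replace $\br$ by $\mathsf m=\phi(\sa/d)\br$. Here $\phi$ is a smooth cut-off which vanishes on $[0,1]$ and equals one on $[2,\infty)$. Then $G$ and $\dot G=G'[x]v$ are smooth on $\bar B$. Also $\mathsf m\les\sa^\al$. By \eqref{reg} and \eqref{N}, $\mathsf m$ is bounded in $Y^{N-1}$ uniformly in $d$. Indeed, the layer $d<\sa<2d$ contributes $O(d^{3\al+3-N})$ to the square of the norm. The estimates below are uniform in $d$, so they survive the limit $d\to0$.

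Since $\mathsf m$ is radial, a rotation of $y$ may be applied to $y'$ at the same time. Write $[f]=f(y)-f(y')$. For $j\le N$, the field $\bp^j\dot G$ is then a sum of terms
\[
\int\na^{n+1}\mathsf k([x])\big([\bp^{j_0}v],[\bp^{j_1}x],\dots,[\bp^{j_n}x]\big)\mathsf m(y')\,dy',
\]
where $j_0+\dots+j_n=j$ and $j_1,\dots,j_n\ge1$. Since $|[x]|\sim|y-y'|$, such a term is bounded by $\cJ(\bp^{j_0}v,\bp^{j_1}x,\dots,\bp^{j_n}x)$. If $n=0$, we use \eqref{J1}. If $n\ge1$, we use \eqref{J0} with
\[
\frac2{p_1}=\frac{j_1-1}{N-1},\qquad\frac2{p_m}=\frac{j_m}{N-1}\quad(m\ne1).
\]
Since $N-1>\al+3$, \eqref{sob} bounds the factor containing $v$ by $\|\na v\|_{Y^{N-1}}$, and the other factors by $\|\na x\|_{Y^N}$. Hence
\begin{equation}\label{tang}
\sum_{j\le N}\|\bp^j\dot G\|_{(0)}\le\tau\|v\|_Z+C_\tau\|v\|_{X^N}.
\end{equation}
The same argument, with no factor containing $v$, gives $\sum_{j\le N}\|\bp^jG\|_{(0)}\les1$.

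{\em Step 3.} We have $\dv_xG=\mathsf m/J$ and $\curl_xG=0$. Since $Y^{N-1}$ is an algebra,
\[
\|\dv G\|_{Y^{N-1}}+\|\curl G\|_{Y^{N-1}}\les1+\|\oa\|_Z\|G\|_{X^N}.
\]
So Lemma \ref{hodge} gives $\|G\|_{X^N}\les1$ when $\|\oa\|_Z$ is small. Now differentiate the two identities in the direction $v$. This expresses $\dv_x\dot G$ and $\curl_x\dot G$ as sums of terms $Dv\,DG$ and $\mathsf mJ^{-1}\dv_xv$. Therefore
\[
\|\dv\dot G\|_{Y^{N-1}}+\|\curl\dot G\|_{Y^{N-1}}\les\|v\|_{X^N}+\|\oa\|_Z\|\dot G\|_{X^N}.
\]
Lemma \ref{hodge} and \eqref{tang} give \eqref{G}. \hfill$\Box$

\medskip
Write $G[x_0]-G[y]=\int_0^1G'[y+t\oa_0]\oa_0\,dt$. Then \eqref{F}, \eqref{c1}, \eqref{G} and Lemma \ref{prod} show that $\|\cF[x_0]\|_{X^N}\les\ep$. Thus
\begin{equation}\label{init}
\cE(0)\les\ep^2 .
\end{equation}

\subsubsection{Coercivity and rigidity}

Let $U=1/h'(\br)$ in $B$, and $U=0$ outside. Since $U\sim\sa^{\al-1}$ and $\al>2/3$, we have $U\in L^3$. Consequently $\mathcal H\subset L^{3/2}$, and $Q$ is continuous on $\mathcal H$.

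\begin{lem}\label{pos}
Assume \eqref{S}. Then $Q(\zeta)>0$ for every nonzero $\zeta\in\mathcal H$ with $\int\zeta=0$ and $\int\zeta y=0$.
\end{lem}

{\em Proof.} The form $Q$ splits over the spherical harmonics, and the radial part is covered by \eqref{S}. Let $\zeta\neq0$ be a radial function times a harmonic $\mathsf Y$ of degree $l\ge1$, normalized in $L^2(\mathbb S^2)$. Write $\Gamma*\zeta=f(r)\mathsf Y$.

The field strength $g(r)=r^{-2}\int_0^r\br(t)t^2dt$ is positive and $C^1$ on $(0,\infty)$. It equals $-\bh'$ in $B$, and it solves $g''+2g'/r-2g/r^2+Ug=0$. Substituting $f=g\cdot(f/g)$ gives
\[
\int_{\R^3}\big(|\na(f\mathsf Y)|^2-U|f\mathsf Y|^2\big)\ge\int_0^\infty\Big(r^2g^2\big|(f/g)'\big|^2+\big(l(l+1)-2\big)f^2\Big)dr .
\]
This is an identity for $f\in C_c^\infty(0,\infty)$, and the inequality follows by approximation. The right side can vanish only if $l=1$ and $f$ is a multiple of $g$. But for $l=1$, the condition $\int\zeta y=0$ means that $f=0$ for $r\ge1$. So the right side is positive.

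Put $I=\int_{\R^3}|\na\Gamma*\zeta|^2$. Then
\[
I=\int\zeta\,\Gamma*\zeta\le\|\zeta\|_{\mathcal H}\Big(\int U|\Gamma*\zeta|^2\Big)^{1/2}<\|\zeta\|_{\mathcal H}I^{1/2}.
\]
Hence $Q(\zeta)=\|\zeta\|_{\mathcal H}^2-I>0$. \hfill$\Box$

\medskip
For a vector field $\xi$, let $\zeta_\xi=-\dv(\br\xi)$. Since $h(\br)+\bar\Phi$ is constant in $B$, linearizing $\cF[x]=D(h(\rho)+\Phi\circ x)$ at the identity gives
\begin{equation}\label{lin}
\cF'[y]\xi=\na\big(h'(\br)\zeta_\xi-\Gamma*\zeta_\xi\big).
\end{equation}
Pairing with $\br\xi$ and using \eqref{split}, we find
\begin{equation}\label{B}
\mathcal B(\xi):=\la\bar a\na\xi,\na\xi\ra_1+\la G'[y]\xi,\xi\ra_0=Q(\zeta_\xi)+\|\curl\xi\|_{(1)}^2 .
\end{equation}
This holds first for $\xi\in C_c^\infty(B)$. It extends to $\xi\in V$ by density, since $\|\zeta_\xi\|_{\mathcal H}\les\|\xi\|_V$ by Hardy's inequality and $|G'[y]\xi|\les\cJ(\xi)$. The operator $G'[y]$ is symmetric in $L^2(\br)$, because $\na\mathsf k$ is even and symmetric.

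\begin{lem}\label{coer}
Assume \eqref{S}. If $\xi\in V$ and $\int\br\xi=0$, then $\mathcal B(\xi)\sim\|\xi\|_V^2$.
\end{lem}

{\em Proof.} We have $\int\zeta_\xi=0$ and $\int\zeta_\xi y=\int\br\xi=0$. By Lemma \ref{pos}, $\mathcal B(\xi)\ge0$, with equality only if $\zeta_\xi=0$ and $\curl\xi=0$. In that case $\xi=\na\varphi$. By Hardy's inequality, both $\varphi$ and $\na\varphi$ lie in $L^2(\sa^{\al-1})$. Testing $\dv(\br\na\varphi)=0$ with cut-offs of $\varphi$ therefore gives $\int\br|\na\varphi|^2=0$.

So $\mathcal B$ is strictly positive on the subspace in question. By \eqref{J1} and the compact embedding $V\subset L^2(\br)$, it is the sum of a coercive form and a compact form on $V$. A strictly positive form of this kind is coercive. \hfill$\Box$

\begin{lem}\label{rigid}
Assume \eqref{S}. Suppose that $\|\oa\|_Z$ is small, $\int\br\,\oa=0$ and $\cF[x]=0$, where $x=y+\oa$. Then $x(\bar B)=\bar B$ and $\br(x)\det\na x=\br$.
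\end{lem}

{\em Proof.} Otherwise there are such maps $x_n$, with $\|\oa_n\|_Z\to0$, whose Eulerian densities $\rho_n$ differ from $\br$. The $\rho_n$ converge uniformly to $\br$, and have the same mass and centre of mass. In $\Omega_n=x_n(B)$ we have $h(\rho_n)=W_n:=c_n+\Gamma*\rho_n$, with $c_n$ constant. Similarly $\bh=W:=c+\Gamma*\br$ in $B$. Then $W_n\to W$ in $C^1(\bar B_2)$, where $B_2=\{|y|<2\}$.

For large $n$, $\pl_rW_n\le-c'<0$ on $\{1/2\le r\le2\}$. Since $W_n$ vanishes on $\pl\Omega_n$, it is negative in $B_2\setminus\overline{\Omega_n}$. Let $\mathsf R=h^{-1}$, extended by zero to negative arguments. Then $\rho_n=\mathsf R(W_n)$ throughout $B_2$. Hence
\[
\rho_n-\br=U_n(W_n-W),\qquad U_n=\int_0^1\mathsf R'\big(W+t(W_n-W)\big)\,dt .
\]
On bounded sets $|\mathsf R'(s)|\les1+|s|^{\al-1}$. With the bound on the radial derivatives, this shows that $U_n$ is bounded in $L^3(B_2)$. It converges to $U$ in measure, and hence in $L^2(B_2)$.

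The functions $\varphi_n=(W_n-W)/\|W_n-W\|_{L^\infty(B_2)}$ satisfy $\varphi_n=\tilde c_n+\Gamma*(U_n\varphi_n)$, with bounded constants $\tilde c_n$. Convolution with $\Gamma$ is compact from $L^2(B_2)$ to $C(\bar B_2)$. So a subsequence converges uniformly to some $\varphi$ with
\[
\|\varphi\|_{L^\infty(B_2)}=1,\qquad\varphi=\tilde c+\Gamma*\zeta,\qquad\zeta=U\varphi\in\mathcal H,\qquad\int\zeta=0,\qquad\int\zeta y=0 .
\]
Then $Q(\zeta)=\tilde c\int\zeta=0$, and Lemma \ref{pos} gives $\zeta=0$. So $\varphi$ is constant and vanishes in $B$, a contradiction. \hfill$\Box$

\medskip
\noindent{\em Proof of Proposition \ref{crit}.} A radial $\zeta\in C_c^\infty(B)$ with $\int\zeta=0$ equals $\zeta_\xi$ for $\xi=\varphi(r)y$, where $\varphi=-(\br r^3)^{-1}\int_0^r\zeta t^2dt$. For this field,
\[
h'(\br)\zeta=-r\bh'\varphi-w(3\varphi+r\varphi'),\qquad\na\Gamma*\zeta=\br\xi .
\]
By \eqref{lin} and \eqref{LE}, the radial component of $\cF'[y]\xi$ is
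\[
-(\br r^3)^{-1}(\br wr^4\varphi')'+(\bh'-3w')\varphi .
\]
Consequently
\begin{equation}\label{rad}
Q(\zeta)=4\pi\int_0^1\Big(\br wr^4|\varphi'|^2+\big(3\br p''(\br)-p'(\br)\big)|\br'|\,r^3\varphi^2\Big)dr .
\end{equation}
Under the hypothesis of (a), approximation and Fatou's lemma give \eqref{S}. For polytropes, that hypothesis reads $\gamma>4/3$. For white dwarfs it holds because $\rho^{-1/3}p'(\rho)=\frac13\rho^{1/3}(1+\rho^{2/3})^{-1/2}$ has a positive derivative.

For (b), choose by density a radial field $\xi\in C_c^\infty(B)$ with $Q(\zeta_\xi)<0$. For polytropes with $\gamma<4/3$, a cut-off of $\varphi=1$ in \eqref{rad} will do. The total energy is $\frac12\|v\|_{(0)}^2+\mathcal U[x]$, where $\mathcal U$ is the sum of the internal and gravitational energies. Its time derivative is $-\ka\|v\|_{(0)}^2$. The data $x_0=y+\lambda\xi$, $v_0=0$ have energy
\[
\mathcal U[y]+\tfrac12\lambda^2Q(\zeta_\xi)+o(\lambda^2)<\mathcal U[y]
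\]
for small $\lambda\neq0$. The conclusion of Theorem \ref{T1} would force the energy to tend to $\mathcal U[y]$, which is impossible. \hfill$\Box$

\subsubsection{Energy estimates}

We now prove Proposition \ref{AP}.

{\em Step 1: the basic energy.} The terms $\mathbb P\cL_\al z$, $\na_0^*(a\na v+S)$ and $G'[x]v$ have zero mean with respect to $\br\,dy$. By \eqref{centre} and \eqref{red}, $\int\br v=0$ at all times. Write the equation as
\[
v_{tt}+\ka v_t+\na_0^*(\bar a\na v)+G'[y]v=g,
\]
where
\[
g=-\nu\mathbb P\cL_\al z-\na_0^*(b\na v+S)-(G'[x]-G'[y])v .
\]
The kernel formula gives $|(G'[x]-G'[y])v|\les\eta\,\cJ(v)$. So \eqref{c1}, \eqref{coef} and \eqref{J1} yield
\[
\|g\|_{(0)}\les(\eta+\nu)\sqrt\cE+\ep e^{-\ka t}.
\]
Test the equation with $z$, and put $\fE_0=\frac12\|z\|_{(0)}^2+\frac12\mathcal B(v)+\frac{\ka^2}8\|v\|_{(0)}^2$. Then
\[
\fE_0'+\tfrac\ka2\big(\|v_t\|_{(0)}^2+\mathcal B(v)\big)=\la g,z\ra_0 .
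\]
By Lemma \ref{coer}, $\fE_0\sim\|z\|_{(0)}^2+\|v\|_V^2\sim\|v_t\|_{(0)}^2+\mathcal B(v)$. Hence, for some $c>0$,
\begin{equation}\label{low}
\fE_0'+c\,\fE_0\les(\eta+\nu)^2\cE+\ep^2e^{-2\ka t}.
\end{equation}

{\em Step 2: the differentiated equations.} Let $\cD=\cD^{ij}$ with $i+j\le N$. Applying $\cD$ to \eqref{red} gives
\begin{equation}\label{Deq}
(\pl_t+\tfrac\ka2)\cD z+\nu\cD\cL_\al z+\na_i^*\big(a\na\cD v+T^{ij}\big)=f^{ij},
\end{equation}
where $T^{ij}=[\cD,b]\na v+\cD S$ and
\begin{align*}
f^{ij}={}&-(\cD\na_0^*-\na_i^*\cD)(a\na v+S)-\na_i^*\big([\cD,\bar a]\na v\big)\\
&-\cD G'[x]v+\tfrac{\ka^2}4\cD v+\nu\cD(1-\mathbb P)\cL_\al z .
\end{align*}
We have $\|\na v\|_{Y^{N-1}}+\|\na v_t\|_{Y^{N-1}}\les\sqrt\cE$. So \eqref{cprod} and \eqref{coef} give
\begin{equation}\label{Test}
\|T^{ij}\|_{(i+1)}+\|\pl_tT^{ij}\|_{(i+1)}\les\eta\sqrt\cE+\ep e^{-\ka t}.
\end{equation}
Next we use Lemma \ref{comm}, \eqref{cprod}, \eqref{G} and \eqref{ehr}. For every $\tau>0$,
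\begin{equation}\label{fest}
\|f^{ij}\|_{(i)}\le C_0\|\na\cD^{i-1,j+1}v\|_{(i)}+(\tau+C\nu)\sqrt\cE+C_\tau\|v\|_{(0)}+C\ep e^{-\ka t}.
\end{equation}
The first term on the right is absent when $i=0$. It is the only term of top order that is not small.

We test \eqref{Deq} with $\cD z=(\pl_t+\frac\ka2)\cD v$ in $\la\cdot,\cdot\ra_i$. This is legitimate by the Lions--Magenes lemma. Indeed, $\cD z\in L^2_tH^1_{\al+i}$, the space $C_c^\infty(B)$ is dense in $H^1_{\al+i}$, and \eqref{Deq} places $\pl_t\cD z$ in $L^2_t$ with values in the dual space. By \eqref{inter}, $\cD\cL_\al=(\cL_{\al+i}+c_i)\cD$ with a constant $c_i$. Since $\varrho_i/\sa^{\al+i}$ is positive and Lipschitz, one integration by parts gives
\[
\la\cD\cL_\al z,\cD z\ra_i\ge-C\|\cD z\|_{(i)}^2 .
\]
Set
\[
E^{ij}=\tfrac12\|\cD z\|_{(i)}^2+\tfrac12\la a\na\cD v,\na\cD v\ra_{i+1},\qquad\tilde E^{ij}=E^{ij}+\la T^{ij},\na\cD v\ra_{i+1}.
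\]
Integrating the term with $T^{ij}$ by parts in time, we obtain
\begin{align}
\frac d{dt}\tilde E^{ij}+\ka E^{ij}\le{}&\la f^{ij},\cD z\ra_i+\tfrac12\la b_t\na\cD v,\na\cD v\ra_{i+1}\notag\\
&+\big\la(\pl_t-\tfrac\ka2)T^{ij},\na\cD v\big\ra_{i+1}+C\nu\cE .\label{Eij}
\end{align}

{\em Step 3: summation.} For $0<\theta<1$, put $E=\sum\theta^iE^{ij}$ and $\tilde E=\sum\theta^i\tilde E^{ij}$, with sums over $i+j\le N$. The first term in \eqref{fest} contributes at most
\[
\theta^iC_0\|\na\cD^{i-1,j+1}v\|_{(i)}\|\cD^{ij}z\|_{(i)}\le C_1\theta^{1/2}\big(\theta^{i-1}E^{i-1,j+1}+\theta^iE^{ij}\big),
\]
where $C_1$ does not depend on $\theta$. We fix $\theta$ so that $2C_1\theta^{1/2}\le\ka/4$. By \eqref{ehr}, we then have $\cE\sim E+\|v\|_{(0)}^2$. Now sum \eqref{Eij}, and use \eqref{coef}, \eqref{Test} and \eqref{fest}. Choosing $\tau$ small, and then $\eta$ and $\nu_0$ small, we get
\begin{equation}\label{high}
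\tilde E'+\tfrac\ka2E\les\|v\|_{(0)}^2+\ep^2e^{-2\ka t},\qquad|\tilde E-E|\le\tfrac12E+C\|v\|_{(0)}^2+C\ep^2e^{-2\ka t}.
\end{equation}

Let $\fE=\tilde E+K\fE_0+K'\ep^2e^{-2\ka t}$. Choose $K$ large, then $K'$ large, and finally decrease $\eta$ and $\nu_0$. By \eqref{low} and \eqref{high},
\[
\fE\sim\cE+\ep^2e^{-2\ka t}\qquad\text{and}\qquad\fE'+2\delta\fE\le0
\]
for some $\delta>0$. With \eqref{init}, this gives $\cE(t)\les\ep^2e^{-2\delta t}$. Finally,
\[
\|\oa(t)\|_Z\le\|\oa_0\|_Z+\int_0^t\|v(s)\|_Z\,ds\les\ep .
\]
This proves Proposition \ref{AP}. \hfill$\Box$

\renewcommand{\theequation}{A-\arabic{equation}}
\renewcommand{\thethm}{A-\arabic{thm}}
\setcounter{equation}{0}
\setcounter{thm}{0}
\section*{Appendix}

\noindent{\bf The Hardy inequality.} For $e>-1$ and $f\in H^1_{\rm loc}(B)$, the classical Hardy inequality \cite{KMP} gives
\[
\int\sa^ef^2\le C_e\int\sa^{e+2}(f^2+|\na f|^2).
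\]
Applying it $k-i-j$ times, we obtain
\begin{equation}\label{hardy}
\int\sa^e|\na^i\bp^jf|^2\les\|f\|_{\beta,k}^2\qquad\text{if }\ i+j\le k,\quad e>-1,\quad e\ge\beta+2i+j-k .
\end{equation}
Hardy's inequality also shows, by a cut-off, that $C_c^\infty(B)$ is dense in $V$ and in $H^1_\beta$. Combined with Rellich's theorem, it shows that the embeddings $V\subset L^2(\br)$, $Z\subset X^N$ and $X^{k+1}\subset X^k$ are compact. Hence, for every $\tau>0$,
\begin{equation}\label{ehr}
\|v\|_{X^N}\le\tau\|v\|_Z+C_\tau\|v\|_{(0)}.
\end{equation}
Polynomials are dense in $H^k_\beta$ and in $Z$. To see this, replace $f$ by $f(\lambda\,\cdot)$ with $\lambda\uparrow1$, and approximate in the unweighted Sobolev space.

\medskip
\noindent{\bf The operator of the ball.} Define
\begin{equation}\label{L}
\cL_\beta=-\sa^{-\beta}\dv(\sa^{\beta+1}\na\,\cdot)-\bp\cdot\bp=-\Delta+(y\cdot\na)(y\cdot\na+2\beta+3).
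\end{equation}
By the first expression, $\cL_\beta$ is symmetric in $L^2(\sa^\beta)$. By the second, it acts as $n(n+2\beta+3)$ on the orthogonal polynomials of degree $n$; see \cite{DX}. Let $\Lambda_\beta=(\cL_\beta+(\beta+\frac32)^2)^{1/2}$, which acts on them as $n+\beta+\frac32$. Both operators commute with $\bp$. The second expression in \eqref{L} also gives
\begin{equation}\label{inter}
\na\cL_\beta=(\cL_{\beta+1}+2\beta+4)\na,\qquad\na\Lambda_\beta=\Lambda_{\beta+1}\na .
\end{equation}
We have
\[
\|\Lambda_\beta f\|_{L^2(\sa^\beta)}^2\sim\int\sa^{\beta+1}|\na f|^2+\int\sa^\beta(|\bp f|^2+f^2).
\]
Apply this to $\Lambda_\beta^{k-1}f$ and use \eqref{inter}. Induction on $k$ yields
\begin{equation}\label{equiv}
\|f\|_{\beta,k}\sim\|\Lambda_\beta^kf\|_{L^2(\sa^\beta)}.
\end{equation}

\medskip
\noindent{\bf The weighted Sobolev embedding.} Let $i+j\le k$ and $2\le p\le\infty$. Then
\begin{equation}\label{sob}
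\|\sa^{i/2}\na^i\bp^jf\|_{L^p(\sa^\beta)}\les\|f\|_{\beta,k}\qquad\text{if }p=2\ \text{ or }\ k-i-j>(\beta+2)(1-2/p).
\end{equation}
To prove it, let $P$ be a polynomial of degree $n\ge1$, and let $y_0$ be a point where $|P|$ attains its maximum over $\bar B$. By the Markov and Bernstein inequalities, $|P|$ stays above half its maximum on a set adjacent to $y_0$. If $|y_0|\ge1/2$, this set is a box of radial size $cn^{-2}$ and angular size $cn^{-1}$. Otherwise it is a ball of radius $cn^{-1}$. In both cases
\[
\|P\|_{L^\infty}\les n^{2\beta+4}\|P\|_{L^1(\sa^\beta)}.
\]
Split $f=\sum_mf_m$ into blocks of orthogonal polynomials of degree about $2^m$, and let $g_m=\sa^{i/2}|\na^i\bp^jf_m|$. By \eqref{equiv}, $\|g_m\|_{L^2(\sa^\beta)}\les2^{m(i+j-k)}\|f\|_{\beta,k}$. Since $g_m^2$ is a polynomial, $\|g_m\|_{L^\infty}\les2^{m(\beta+2)}\|g_m\|_{L^2(\sa^\beta)}$. Interpolating and summing over $m$ gives \eqref{sob}. The same argument shows that $H^k_\beta\subset C(\bar B)$ for $k>\beta+2$.

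\begin{lem}\label{prod}
For $N-1\le n\le N+1$, the space $Y^n$ is an algebra. If $F$ is smooth, $F(\cdot,0)=0$, and $g$ is small in $Y^n$, then $\|F(\bh,g)\|_{Y^n}\les\|g\|_{Y^n}$. For $i+j\le N$,
\begin{equation}\label{cprod}
\|[\cD^{ij},b]g\|_{(i+1)}\les\|b\|_{Y^N}\|g\|_{Y^{N-1}}.
\end{equation}
\end{lem}

{\em Proof.} Expand by the Leibniz rule and the chain rule, and attach a factor $\sa^{1/2}$ to each Cartesian derivative. Place a factor carrying $k_m$ derivatives in $L^{2n/k_m}(\sa^{\al+1})$. This is allowed by \eqref{sob}, since $n>\al+3$. H\"older's inequality, together with $\bh\in Y^{N+1}$, gives the first two assertions.

In \eqref{cprod}, the function $b$ carries $k_1\ge1$ derivatives and $g$ carries $k_2\le N-k_1$. Use \eqref{sob} with $2/p_1=(k_1-1)/(N-1)$ and $2/p_2=k_2/(N-1)$. \hfill$\Box$

\medskip
\noindent{\bf The Hodge estimate.}

\begin{lem}\label{hodge}
For every vector field $F\in X^N$,
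\[
\|F\|_{X^N}\les\|\dv F\|_{Y^{N-1}}+\|\curl F\|_{Y^{N-1}}+\sum_{j\le N}\|\bp^jF\|_{(0)} .
\]
\end{lem}

{\em Proof.} We may assume that $F$ is a polynomial. Let $\tilde F=\Lambda_\al^{N-1}F$. Integration by parts gives
\[
\int\sa^{\al+1}\big(|\na\tilde F|^2-|\dv\tilde F|^2-|\curl\tilde F|^2\big)=2(\al+1)\int\sa^\al\tilde F^l(y_k\pl_l-y_l\pl_k)\tilde F^k .
\]
By \eqref{inter} and \eqref{equiv}, it follows that
\[
\|F\|_{X^N}\les\|\dv F\|_{Y^{N-1}}+\|\curl F\|_{Y^{N-1}}+\|\tilde F\|_{(0)}+\|\bp\tilde F\|_{(0)} .
\]
The operators $\Lambda_\al$ and $\bp\cdot\bp$ have a common orthogonal eigenbasis. Young's inequality for their eigenvalues bounds the last two terms by $\tau\|F\|_{X^N}+C_\tau\sum_{j\le N}\|\bp^jF\|_{(0)}$. Taking $\tau$ small completes the proof. \hfill$\Box$

\end{document}
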